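\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\N}{\mathbb N}
\newcommand{\La}{\Lambda}\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Localized states without Anderson localization]{Nonlinear localized states without Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Maryland model, singular continuous spectrum, quantum transport, KAM theory, almost-periodic solutions}

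\begin{abstract}
We construct time quasi-periodic, spatially localized solutions of $i\partial_tu=Hu+\delta|u|^{2p}u$ on $\Z^d$, with any number of frequencies, for operators $H=\varepsilon\Delta+V$ that need not have a single eigenvalue. For large amplitudes it is enough that linear transport be slow along a possibly very sparse sequence of times. In one dimension, subdiffusive transport suffices. For the Maryland model we obtain quasi-periodic and almost-periodic solutions for all $\varepsilon,\delta\ne0$, every phase, and a class of frequencies far larger than the Diophantine one. For $d=1$ this class contains every $\alpha$ with $\log\log q_{n+1}=o(q_n)$, and so includes operators with purely singular continuous spectrum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The model and main results}
Let $\Delta$ be the adjacency operator of $\Z^d$, let $V$ be a real potential, possibly unbounded, and consider
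\begin{equation}\label{NLS}
i\partial_tu=Hu+\delta|u|^{2p}u,\qquad H=\varepsilon\Delta+V,\qquad \varepsilon,\delta\in\R\setminus\{0\},\quad p\in\N .
\end{equation}
The Maryland model corresponds to
\begin{equation}\label{Mary}
V_x=\cot\pi(\theta+x\cdot\alpha),\qquad\text{where }\theta+x\cdot\alpha\notin\Z\text{ for all }x\in\Z^d .
\end{equation}
Liu, Shi and Zhang \cite{LSZ} found quasi-periodic localized solutions of this model for Diophantine $\alpha$, small $\delta$, $\varepsilon\le\delta^{\frac18+}$ and most $\theta$, and asked for almost-periodic ones. Their solutions are perturbations of eigenfunctions of $H$. We show that eigenfunctions are not needed. What matters is the speed of the linear flow.

We write $|\cdot|$ for the supremum norm of finite vectors, $\|\cdot\|$ for the $\ell^2$ and operator norms, $e_x$ for the basis vectors of $\ell^2(\Z^d)$, and $\T=\R/2\pi\Z$.

\begin{Def}\label{def}
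A set $S=\{x_1,\dots,x_b\}\subset\Z^d$ \emph{supports localized states with tolerance} $\kappa\in(0,\frac12)$ if the following holds for all $a\in[1,2]^b$ outside a set of measure at most $\kappa$. There are $\omega\in\R^b$ with rationally independent components and a real analytic $U:\T^b\to\ell^2(\Z^d)$ such that
\begin{itemize}
\item[(i)] $u(t)=U(\varphi+\omega t)$ solves \eqref{NLS} for every $\varphi\in\T^b$;
\item[(ii)] $\sup_\varphi\|U(\varphi)-\sum_ja_je^{-i\varphi_j}e_{x_j}\|\le\kappa$ and $|\omega_j-V_{x_j}-\delta a_j^{2p}|\le\kappa|\delta|$;
\item[(iii)] $\sup_\varphi|U(\varphi,x)|$ decays faster than any power of $|x|$;
\item[(iv)] all solutions of the equation linearized along $u$ grow subexponentially in $\ell^2$.
\end{itemize}
\end{Def}

Put $\Omega(K)=\max_{0<|k|\le K}\dist(k\cdot\alpha,\Z)^{-1}$. Our arithmetic assumption is that, along some increasing sequence of integers $K_n$,
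\begin{equation}\label{A}
\log\Omega(K_n)=o(K_n),\qquad \log\log\Omega(K_{n+1})=o(K_n).
\end{equation}
Diophantine vectors satisfy \eqref{A} with $K_n=n$. If $d=1$ and $q_n$ are the continued fraction denominators of $\alpha$, then $\Omega(q_n-1)\le2q_n$. Hence \eqref{A} follows from
\begin{equation}\label{A1}
\log\log q_{n+1}=o(q_n).
\end{equation}
This covers every $\alpha$ with $\beta(\alpha):=\limsup q_n^{-1}\log q_{n+1}<\infty$, and many with $\beta(\alpha)=\infty$.

\begin{thm}\label{thmQP}
Let $V$ be given by \eqref{Mary}, with $\alpha$ satisfying \eqref{A}. Fix $b,p$ and $\kappa$.
\begin{itemize}
\item[(1)] For each $\varepsilon_1>0$ there is $C=C(\alpha,b,p,\kappa,\varepsilon_1)$ such that, if $|\varepsilon|\le\varepsilon_1$ and $|\delta|\ge C|\varepsilon|$, every set of $b$ sites supports localized states with tolerance $\kappa$.
\item[(2)] For all $\varepsilon,\delta\neq0$ there is $W$ such that every set of $b$ sites on which $|V|\ge W$ supports localized states with tolerance $\kappa$. Infinitely many such sites exist.
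\end{itemize}
The decay in $x$ is exponential if $\alpha$ is Diophantine, and at least stretched exponential if $d=1$ and $\beta(\alpha)<\infty$.
\end{thm}

\begin{thm}\label{thmAP}
Let $V$ be given by \eqref{Mary}, with $\alpha$ satisfying \eqref{A}, and let $\varepsilon,\delta\ne0$ be arbitrary. There are distinct sites $x_j$, amplitudes $a_j\in[2^{1-j},2^{2-j}]$, rationally independent frequencies $\omega_j$ $(j\ge1)$ and a continuous $U:\T^\N\to\ell^2(\Z^d)$ such that $u(t)=U(\omega t)$ solves \eqref{NLS} and
\[
|u(t,x_j)-a_je^{-i\omega_jt}|\le a_j/2\qquad\text{for all }t\text{ and }j.
\]
In particular $u$ is almost-periodic in $\ell^2$ and not quasi-periodic.
\end{thm}

Theorem \ref{thmQP}(1) is an instance of a principle valid for arbitrary potentials. Given a finite set $S$, write $\La_r=\{x:\dist(x,S)\le r\}$.

\begin{Def}
For $m,L\ge1$, let $\ell_m(L)$ be the least integer $\ell\ge1$ (or $\infty$ if there is none) such that
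\begin{equation}\label{ST}
\|\one_{\La_{r+\ell}^c}e^{-itH}\one_{\La_r}\|\le e^{-L}\qquad\text{for all }|t|\le\ell^{2d}L^m,\quad 0\le r\le\ell L .
\end{equation}
We say that $H$ has \emph{slow transport from $S$} if $\log\ell_m(L)=o(L)$ as $L\to\infty$, for every $m$.
\end{Def}

The function $\ell_m(L)$ is nondecreasing in $L$ and in $m$.

\begin{thm}\label{thmG}
If $H$ has slow transport from $S$, then for every $p$ and $\kappa$ the set $S$ supports localized states with tolerance $\kappa$ once $|\delta|$ is large enough. The hypothesis holds for every finite $S$ in each of the following cases.
\begin{itemize}
\item[(a)] There is $0<\gamma<\frac1{2d}$ such that, for every $N$,
\[
\sup_{|t|\le T}\ \sup_{|x'|\le T}\ \sum_{|x-x'|>T^\gamma}|e^{-itH}(x,x')|^2=O(T^{-N}).
\]
\item[(b)] $d=1$, $\alpha$ satisfies \eqref{A1}, $\theta$ is arbitrary and $V_x=v(\theta+x\alpha)$. Here $v$ is a nonconstant real trigonometric polynomial whose top Fourier coefficient has modulus greater than $|\varepsilon|$.
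\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] Let $d=1$ and $\beta(\alpha)=\infty$. Then the Maryland operator has purely singular continuous spectrum for almost every $\theta$ \cite{Sim,JL}. Frequencies with $\log q_{n+1}\sim q_n^2$ are of this kind and satisfy \eqref{A1}. For them the linear equation has no nonzero almost-periodic solution in $\ell^2$. Yet every nonzero $\delta$, however small, produces localized invariant tori of all dimensions.
\item[(2)] Case (b) contains the supercritical almost Mathieu operator, including its singular continuous regime \cite{AYZ} subject to \eqref{A1}. Case (a) holds whenever $\sup_t|e^{-itH}(x,x')|\le C(1+|x'|)^Ce^{-|x-x'|^c}$. It therefore covers the Anderson model at large disorder \cite{AW} and the Lipschitz monotone potentials of \cite{KPS}.
\item[(3)] By scaling, large $|\delta|$ is the same as large amplitude. For \emph{prescribed} sites we need $|\delta|\ge C|\varepsilon|$, so the part $\delta\ll\varepsilon$ of the range in \cite{LSZ} is not recovered. The sites in Theorem \ref{thmAP} are very sparse, and no decay rate is claimed there. We do not prove that \eqref{A} is necessary.
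\end{itemize}
\end{rmk}

\subsection{Related results}
Time-periodic localized solutions exist when their harmonics avoid the linear spectrum \cite{MA}, and also inside dense point spectrum \cite{AF}. With sufficiently many frequencies the harmonics are dense in $\R$, so the spectrum cannot be avoided. Absolutely continuous spectrum is then expected to destroy the solution through radiation; see \cite{Sig,Au}.

Quasi-periodic and almost-periodic states were first constructed for lattices with no linear hopping \cite{FSW,Yuan}. With hopping, quasi-periodic states were obtained for random potentials by Bourgain and Wang \cite{BW} and by Liu and Wang \cite{LW}. Quasi-periodic potentials were treated by Geng, You and Zhao \cite{GYZ} and by Shi and Wang \cite{SW}, and the Maryland potential by Geng and Zhao \cite{GZ} and in \cite{LSZ}. Recent work concerns the disordered Stark model \cite{HS} and long-time stability for the Maryland model \cite{CZ}.

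All these constructions of quasi-periodic states take place in a regime of Anderson localization. To our knowledge, no such states were known for a lattice Schr\"odinger operator with purely singular continuous spectrum.

\subsection{Main new ingredients of the proof}
The nonlinear iteration is a classical KAM scheme, as in P\"oschel \cite{P96}, with a non-diagonal Hermitian normal form as in Eliasson and Kuksin \cite{EK}. The new point is the treatment of the homological equations.

\begin{itemize}
\item We never diagonalize $H$. At each step we solve the homological equations in a finite region. The only error comes from hopping across its boundary.
\item A region of radius about $\ell$ has about $\ell^{2d}$ pairs of eigenvalues. Removing a few amplitudes therefore makes all divisors at least about $\ell^{-2d}$. The solution is then an average of the linear flow over times up to about $\ell^{2d}$. By \eqref{ST} it hardly reaches the boundary, even if the eigenvectors in the region are extended. The averaging formula is borrowed from quasi-adiabatic continuation \cite{HW}.
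\item A KAM step tolerates divisors as small as a small power of the current error. One scale $\ell$ can thus serve for many steps, and the scales may be very lacunary. This is the origin of the double logarithm in \eqref{A}.
\end{itemize}

Our transport bounds use the Cayley transform of \cite{FGP} and ideas from \cite{DT,JM}. Theorem \ref{thmAP} adds frequencies one at a time, following the strategy of \cite{P02}.

\subsection{Structure of the paper}
Section \ref{s2} verifies slow transport in the examples. Section \ref{s3} proves that solutions of the homological equations are confined. Section \ref{s4} contains the iteration and the proofs of the theorems. An operator $B$ is \emph{supported in} $X$ if $B=\one_XB\one_X$, and $H_X$ denotes the restriction of $H$ to $X$.

\section{Transport estimates of the Schr\"odinger operator}\label{s2}

\begin{prop}\label{GtoT}
Let $H=\pm\Delta+V$. Suppose that $K_n\uparrow\infty$ and $\Omega_n\ge2$ satisfy $\log\Omega_n=o(K_n)$ and $\log\log\Omega_{n+1}=o(K_n)$. Suppose also that, for all $n$, $x,x'$ and $E\in\R$,
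\begin{equation}\label{Green}
|(H-E-i/T)^{-1}(x,x')|\le CTe^{-c|x-x'|/\Omega_n}\qquad\text{whenever }C\le T\le ce^{cK_n}.
\end{equation}
Then for all $m,b$ there are $A_0,A_1,L_*$ with the following property. For $L\ge L_*$, the bound \eqref{ST} holds for every $S$ with $\#S\le b$ and
\[
\ell=\lceil A_1\Omega_nL\rceil,\qquad n=\min\{n':K_{n'}\ge A_0\log L\}.
\]
Moreover $\log\ell\le L^{o(1)}$. The constants depend on $H$ only through $d,c,C$ and the two sequences.
\end{prop}

\begin{proof}
Since $K_{n-1}<A_0\log L$, we have $\log\log\Omega_n=o(\log L)$. Thus $\log\ell\le L^{o(1)}$. Let $T=\ell^{2d}L^m$. As $\log\Omega_n=o(K_n)$, we have $T\le ce^{cK_n}$ if $A_0$ and $L$ are large. Write $G=(H-E-i/T)^{-1}$, $X=\La_{r+\ell}^c$ and $Q=\one_{\La_r}$. By \eqref{Green},
\[
\vartheta^2:=\sup_E\|\one_XG\one_{\La_{r+1}}\|^2\le C(\ell L)^dT^2\Omega_n^de^{-cA_1L}.
\]
Let $f=Qf$ be a unit vector. Then $\one_XGf=\one_X[G,Q]f=-\one_XG[H,Q]Gf$, and so $\|\one_XGf\|\le C\vartheta\|Gf\|$. Put $g(t)=\|\one_Xe^{-itH}f\|^2$. Plancherel's identity gives
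\[
\int_0^\infty e^{-2t/T}g(t)\,dt=\frac1{2\pi}\int_\R\|\one_XGf\|^2dE\le CT\vartheta^2 .
\]
Since $0\le g\le1$ and $|g'|\le\|[H,\one_X]\|\le C$, it follows that $g(t)^2\le CT\vartheta^2$ on $[0,T]$. This is at most $e^{-4L}$ when $A_1$ and $L$ are large. Negative times follow by complex conjugation.
\end{proof}

\begin{prop}\label{MaryT}
Let $V$ be given by \eqref{Mary}, let $\alpha$ satisfy \eqref{A}, and let $0<|\varepsilon|\le\varepsilon_1$. Then $H/|\varepsilon|$ satisfies \eqref{Green} with $\Omega_n=\Omega(K_n)$ and constants depending only on $d,\varepsilon_1$. If $\alpha$ is Diophantine, one may take $\Omega_n$ equal to a constant depending on $\alpha,\varepsilon_1$.
\end{prop}

\begin{proof}
Use the Fourier transform $\hat f(\xi)=\sum f_xe^{2\pi ix\cdot\xi}$. Then $\varepsilon\Delta$ is multiplication by $h(\xi)=2\varepsilon\sum_j\cos2\pi\xi_j$. Let $Z$ be multiplication by $e^{2\pi i(\theta+x\cdot\alpha)}$ on $\ell^2(\Z^d)$. It acts as $e^{2\pi i\theta}$ times the shift $\xi\mapsto\xi+\alpha$, and $V(Z-1)=i(Z+1)$.

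Let $\zeta=E+i\eta$ with $\eta=|\varepsilon|/T\le\frac14$, and put
\[
\varrho=(h-\zeta-i)^{-1},\qquad \psi=(h-\zeta+i)\varrho=1+2i\varrho,\qquad \chi=(1+E^2)^{-1}.
\]
For real $\xi$ we have $|\psi|^2=1-4\eta|\varrho|^2$, hence $\log|\psi|\le-c\eta\chi$. From $(H-\zeta)(1-Z)=\varrho^{-1}(1-\psi Z)$ we obtain
\begin{equation}\label{res}
(H-\zeta)^{-1}=(1-Z)(1-\psi Z)^{-1}\varrho=\varrho+2i\sum_{N\ge0}\varrho Z(\psi Z)^N\varrho .
\end{equation}
The $N$-th term of the sum equals $\varrho(\xi)\varrho(\xi+(N+1)\alpha)e^{\Sigma_N(\xi)}Z^{N+1}$, where
\[
\Sigma_N(\xi)=\sum_{j=1}^Ng(\xi+j\alpha),\qquad g=\log\psi .
\]

Choose $s_0=s_0(d,\varepsilon_1)>0$ so that $|\operatorname{Im}h|\le\frac14$ on the strip $|\operatorname{Im}\xi|\le s_0$. There $g$ is periodic and holomorphic, $|\varrho|\le C\chi^{1/2}$ and $|h|\le C|\varepsilon|$. The derivative of $\log\psi$ with respect to $h$ is $O(\chi)$. Consequently the Fourier coefficients of $g$ with $k\ne0$ are $O(|\varepsilon|\chi e^{-2\pi s_0|k|_1})$. On $|\operatorname{Im}\xi|\le s_0/2$ this gives, for every $K$,
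\begin{align*}
|\nabla\Sigma_N|&\le C|\varepsilon|\chi\sum_{k\ne0}|k|e^{-\pi s_0|k|_1}\min\{N,\dist(k\cdot\alpha,\Z)^{-1}\}\\
&\le C|\varepsilon|\chi\bigl(\Omega(K)+Ne^{-c_1K}\bigr).
\end{align*}
Comparing with the real torus, we find on the thinner strip $|\operatorname{Im}\xi|\le s_0/\Omega(K)$ that
\[
\operatorname{Re}\Sigma_N\le-cN\eta\chi+C+CN|\varepsilon|\chi e^{-c_1K}\le C-\tfrac c2N\eta\chi,
\]
provided $T\le c'e^{c_1K}$. On this strip the $N$-th symbol is therefore bounded by $C\chi e^{-cN\eta\chi/2}$. These bounds sum to at most $C/\eta$. Estimating Fourier coefficients in \eqref{res} yields
\[
|(H-\zeta)^{-1}(x,x')|\le C\eta^{-1}e^{-c|x-x'|/\Omega(K)}.
\]
Multiplication by $|\varepsilon|$ gives \eqref{Green}. For Diophantine $\alpha$ the sum over $k$ is bounded uniformly in $N$, so $\Omega(K)$ can be replaced by a constant.
\end{proof}

By Proposition \ref{GtoT}, the operator $H/|\varepsilon|$ has slow transport uniformly in $S$, $\theta$ and $|\varepsilon|\le\varepsilon_1$. Moreover $\ell_m(L)=O(L)$ for Diophantine $\alpha$. If $d=1$ and $\beta(\alpha)<\infty$, then $\Omega_n\le e^{Cq_{n-1}}\le L^C$, so $\ell_m(L)=O(L^A)$ for some $A$.

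Slow transport is preserved when $H$ is multiplied by a constant $c_0\ne0$. Indeed,
\begin{equation}\label{scale}
\ell_m^{\,c_0H}(L)\le\ell_m^H(L)\ \text{ if }|c_0|\le1,\qquad \ell_m^{\,c_0H}(L)\le\ell_{m+1}^H(L)\ \text{ if }L\ge|c_0| .
\end{equation}

\begin{prop}\label{examples}
In cases \textup{(a)} and \textup{(b)} of Theorem \ref{thmG}, $H$ has slow transport from every finite set.
\end{prop}

\begin{proof}
(a) Fix $\gamma'>0$, and take $\ell=\lceil e^{\gamma'L}\rceil$ and $T=\ell^{1/\gamma}$. For large $L$ we have $T\ge\ell^{2d}L^m$ and $\La_{\ell L}\subset\{|x|\le T\}$. The Hilbert--Schmidt norm of the operator in \eqref{ST} is at most $C_N(\ell L)^{d/2}T^{-N/2}$. This is below $e^{-L}$ if $N$ and $L$ are large. As $\gamma'$ is arbitrary, the claim follows.

(b) By \eqref{scale} we may assume $\varepsilon=1$. Let $v$ have degree $n_0$ and top coefficient of modulus $\gamma>1$. Put $q=q_n$, $N=\lfloor q/(8\pi n_0)\rfloor$ and $\zeta=E+i/T$. We may assume $N\ge1$, since bounded $q$ gives an empty range in \eqref{Green} after decreasing $c$.

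The function $\theta\mapsto\det(H_{[0,N-1]}-\zeta)$ is a trigonometric polynomial of degree $Nn_0$. Its top coefficient has modulus $\gamma^N$, so its supremum is at least $\gamma^N$. Any $q$ consecutive points of an orbit of the rotation are $2/q$-dense. By Bernstein's inequality, the determinant has modulus at least $\gamma^N/2$ at one of them. By Cramer's rule, any $q$ consecutive sites thus contain the left endpoint of an interval $I=[y,y']$ of $N$ sites with
\[
|(H_I-\zeta)^{-1}(y,y')|\le2\gamma^{-N}.
\]

Strictly between $x$ and $x'>x$ we can find $J\ge|x-x'|/(3q)-1$ such intervals $I_j=[y_j,y_j']$, with $y_j'+1<y_{j+1}$. Let $G_j$ be the resolvent of $H_{[y_j,\infty)}$ at $\zeta$. All resolvents have norm at most $T$, so the resolvent identity gives
\begin{gather*}
|(H-\zeta)^{-1}(x,x')|\le T|G_1(y_1,x')|,\\
|G_j(y_j,x')|\le2\gamma^{-N}|G_j(y_j'+1,x')|\le2\gamma^{-N}T|G_{j+1}(y_{j+1},x')| ,
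\end{gather*}
where the last factor is omitted for $j=J$. Hence $|(H-\zeta)^{-1}(x,x')|\le Te^{-J}$ for $T\le\gamma^N/(2e)$. This is \eqref{Green} with $K_n=\Omega_n=q_n$, and Proposition \ref{GtoT} applies.
\end{proof}

\section{Linear analysis: confinement of the homological equations}\label{s3}

In this section $r,\ell\ge1$ are integers, $L\ge1$, $0<\eta\le1$ and $T=16L/\eta$. We assume
\begin{equation}\label{bar}
\|\one_{\La^c_{r'+\ell}}e^{-itH}\one_{\La_{r'}}\|\le e^{-4L}\qquad\text{for }|t|\le T,\quad r'\in\{r,r+\ell\}.
\end{equation}
Let $\La=\La_{r+3\ell}\setminus S$ and $A=H_\La+B$, where $B$ is Hermitian and supported in $\La_r\setminus S$. Constants depend only on $d$ and on a bound for $|\varepsilon|+\|B\|$. The first lemma shows that $B$ need not be small for the confinement to survive.

\begin{lem}\label{conf}
For $|t|\le T$ we have $\|\one_{\La\setminus\La_{r+2\ell}}e^{-itA}\one_{\La_r\setminus S}\|\le CTe^{-4L}$.
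\end{lem}

\begin{proof}
Extend $A$ to $\tilde A=V|_S\oplus A\oplus H_{\La_{r+3\ell}^c}$. Then $Y=\tilde A-H$ is bounded. It is the sum of an operator supported in $\La_r$ and an operator supported in $X=\La_{r+2\ell}^c$.

Let $Q=\one_{\La_{r+\ell}}$ and $Q_t=e^{-itH}Qe^{itH}$. By \eqref{bar} and its adjoint,
\[
\|(1-Q_t)\one_{\La_r}\|\le e^{-4L},\qquad\|Q_t\one_X\|\le e^{-4L}.
\]
Therefore $\|[Y,Q_t]\|\le Ce^{-4L}$. Since
\[
\frac d{dt}\,e^{it\tilde A}Q_te^{-it\tilde A}=ie^{it\tilde A}[Y,Q_t]e^{-it\tilde A},
\]
we get $\|Q_te^{-it\tilde A}-e^{-it\tilde A}Q\|\le CTe^{-4L}$. Now multiply by $\one_X$ on the left and by $\one_{\La_r}$ on the right.
\end{proof}

For $j\in\{1,2\}$ and $\varpi\in\R$, consider on $\ell^2(\La^j)$ the operator
\begin{equation}\label{Lop}
\cL=\varpi+A_1\quad(j=1),\qquad\cL=\varpi+A_1\otimes1+1\otimes A_2\quad(j=2),
\end{equation}
where each $A_i$ is $A$ or $-A^{\mathsf T}$. Let $\Pi$ be the projection onto the points of $\La^j$ with at least one coordinate outside $\La_{r+2\ell}$.

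\begin{lem}\label{inv}
If $\|\cL^{-1}\|\le2/\eta$ and $f$ is supported in $(\La_r\setminus S)^j$, then
\[
\|\Pi\cL^{-1}f\|\le CT^2e^{-4L}\|f\|.
\]
\end{lem}

\begin{proof}
Let $\tau=4\sqrt L/\eta$, and let $\mathbf g$ be the centered Gaussian law of variance $2\tau^2$. Since $\cL$ is Hermitian, the spectral theorem gives
\[
\cL^{-1}=-i\int d\mathbf g(t)\int_0^te^{is\cL}\,ds+\cL^{-1}e^{-\tau^2\cL^2}.
\]
The last term has norm at most $2\eta^{-1}e^{-4L}$. The times $|t|>T$ contribute at most $C\tau e^{-T^2/4\tau^2}=C\tau e^{-4L}$.

For $|s|\le T$, the operator $e^{is\cL}$ is a phase times a tensor product of the unitaries $e^{isA_i}$. Lemma \ref{conf} applies to each of them, because $A^{\mathsf T}=\bar A$. Thus $\|\Pi e^{is\cL}f\|\le CTe^{-4L}\|f\|$, and integration finishes the proof.
\end{proof}

\section{Nonlinear analysis: proofs of the main theorems}\label{s4}

\subsection{The KAM theorem}
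Dividing \eqref{NLS} by $\delta$ and rescaling time, we assume $\delta=1$ and keep the notation $H=\varepsilon\Delta+V$. We call $S$ \emph{$(\varsigma,C_1)$-isolated} if $|\varepsilon|\le C_1$ and there is a real orthogonal operator $O$, with $O-1$ supported in $\La_1$, such that
\[
\|O-1\|\le\varsigma,\qquad\|O^{\mathsf T}HO-H\|\le C_1,\qquad\|(H-V_{x_j})Oe_{x_j}\|\le\varsigma\quad(1\le j\le b).
\]

\begin{thm}\label{KAM}
Let $m=2d+2b+2$. Given $b,d,p,\kappa,C_1,L_*$, there is $\varsigma>0$ with the following property. Suppose that $H$ has slow transport from $S$, that $\ell_m(L)\le e^{L/(2000d)}$ for $L\ge L_*$, and that $S$ is $(\varsigma,C_1)$-isolated. Then $S$ supports localized states with tolerance $\kappa$. If in addition $\ell_m(L)=O(L^A)$, then $\sup_\varphi|U(\varphi,x)|\le Ce^{-c|x|^{1/A}}$.
\end{thm}

Equation \eqref{NLS} has the Hamiltonian $\bar u\cdot Hu+\frac1{p+1}\sum|u_x|^{2p+2}$, where the dot denotes the bilinear pairing. Introduce the parameters $\lambda_j=a_j^{2p}\in[1,4^p]$ and the coordinates
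\begin{equation}\label{coord}
u=O\Bigl(\sum_j(\lambda_j^{1/p}+I_j)^{1/2}e^{-i\varphi_j}e_{x_j}+z\Bigr),\qquad z\in\ell^2(S^c).
\end{equation}
We treat $w=\bar z$ as an independent variable. The vector field $X_F$ of a Hamiltonian $F$ is
\[
\dot\varphi=\partial_IF,\qquad\dot I=-\partial_\varphi F,\qquad\dot z=-i\partial_wF,\qquad\dot w=i\partial_zF,
\]
and $\{G,F\}$ is the derivative of $G$ along $X_F$. All changes of variables below involve finitely many coordinates, so the unboundedness of $V$ causes no domain problem. Additive constants in Hamiltonians are dropped. Set
\begin{gather*}
D(s,\rho)=\{|\operatorname{Im}\varphi|<s,\ |I|<\rho^2,\ \|z\|<\rho,\ \|w\|<\rho\},\\
|(\varphi,I,z,w)|_\rho=\max\{|\varphi|,\ |I|/\rho^2,\ \|z\|/\rho,\ \|w\|/\rho\}.
\end{gather*}
A function is \emph{admissible} if it has three properties. It is holomorphic in the variables and in $\lambda$. It is real when $\varphi,I,\lambda$ are real and $w=\bar z$. It is invariant under the gauge maps $(\varphi_j,z,w)\mapsto(\varphi_j+\vartheta,e^{-i\vartheta}z,e^{i\vartheta}w)$.

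\subsection{The inductive hypothesis and its proof}
Fix $\mu_0$ small in terms of $b,d,p,\kappa,C_1,L_*$, and take $\varsigma=\mu_0^3$. Starting from $\rho_0=\mu_0^{3/4}$, $s_0=1$, $h_0=\frac14$ and $r_0=2$, define
\begin{gather*}
\mu_{\nu+1}=\mu_\nu^{5/4},\qquad L_\nu=\log\mu_\nu^{-1},\qquad\Theta_\nu=\mu_\nu^{-1/100},\qquad\rho_{\nu+1}=\mu_\nu^{1/3}\rho_\nu,\\
\sigma_\nu=(10\nu+10)^{-2},\qquad s_{\nu+1}=s_\nu-5\sigma_\nu,\qquad h_{\nu+1}=\mu_\nu^{1/50},\\
\ell_\nu=\ell_m(4L_\nu),\qquad r_{\nu+1}=r_\nu+3\ell_\nu+1,\qquad\eta_\nu=(\ell_\nu L_\nu)^{-2d}L_\nu^{-2b-1}.
\end{gather*}
The sequence $\ell_\nu$ is nondecreasing and $\ell_\nu\le\mu_\nu^{-1/(500d)}$. Hence, for any fixed $C$ and small $\mu_0$,
\begin{equation}\label{sizes}
s_\nu>\tfrac12,\quad\sigma_\nu^{-1}\le L_\nu^{1/2},\quad r_{\nu+1}\le\ell_\nu L_\nu,\quad C\ell_\nu^{3d}L_\nu^C\le\Theta_\nu,\quad\rho_\nu^2\le\mu_\nu^{3/2}.
\end{equation}
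Since $16L_\nu/\eta_\nu\le\ell_\nu^{2d}(4L_\nu)^m$, the bound \eqref{bar} holds for $(r_\nu,\ell_\nu,L_\nu,\eta_\nu)$.

At step $\nu$ we have a compact set $\cO_\nu\subset[0,4^p]^b$ and its complex $h_\nu$-neighborhood $\cU_\nu$. The Hamiltonian is $N_\nu+P_\nu$, where
\[
N_\nu=\omega_\nu(\lambda)\cdot I+w\cdot(H_{S^c}+B_\nu(\lambda))z,
\]
and the following hold.
\begin{itemize}
\item[\bf Hi.] $N_\nu$ is admissible for $\lambda\in\cU_\nu$. The operator $B_\nu$ is supported in $\La_{r_\nu}\setminus S$, and $\|B_\nu\|\le C_1+\sum_{\nu'<\nu}\mu_{\nu'}^{1/2}$.
\item[\bf Hii.] On the $h_\nu/4$-neighborhood of $\cO_\nu$, the maps $B_\nu$ and $\omega_\nu-\lambda$ have Lipschitz constants at most $\sum_{\nu'<\nu}\mu_{\nu'}^{1/2}\le\frac1{10}$. The values of the second map are measured in $\ell^1$.
\item[\bf Hiii.] $P_\nu$ is admissible and $|P_\nu|\le\mu_\nu\rho_\nu^2$ on $D(s_\nu,\rho_\nu)\times\cU_\nu$.
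\item[\bf Hiv.] $P_\nu-\frac1{p+1}\sum_{x\notin\La_{r_\nu}}(z_xw_x)^{p+1}$ depends on $z_x,w_x$ only for $x\in\La_{r_\nu}$.
\end{itemize}

For $\nu=0$ take $\cO_0=[1,4^p]^b$, $(\omega_0)_j=V_{x_j}+\lambda_j$ and $B_0=(O^{\mathsf T}HO-H)_{S^c}$. The remainder $P_0$ has three parts. The terms of order at least two in $I$ and the nonlinearity in $z,w$ are both $O(\rho_0^4)$. The rest is $O(\varsigma)$ and involves only sites in $\La_2$. Thus $|P_0|\le C\mu_0^3\le\frac12\mu_0\rho_0^2$, and {\bf Hi--Hiv} hold.

In the next lemma we omit the index $\nu$ and write $+$ for $\nu+1$.

\begin{lem}\label{step}
Assume {\bf Hi--Hiv}. There is a compact $\cO_+\subset\cO$ with $\operatorname{meas}(\cO\setminus\cO_+)\le C/L$ on which $|k\cdot\omega|\ge\eta$ for $0<|k|\le L^2$. For $\lambda\in\cU_+$ there is a symplectic map $\Phi:D(s_+,\rho_+)\to D(s-4\sigma,2\rho_+)$, real for real $\lambda$, with
\begin{equation}\label{Phi}
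|\Phi-\mathrm{id}|_\rho\le\Theta^2\mu,\qquad\|D\Phi-1\|_{\rho\to\rho}\le\mu^{1/2}.
\end{equation}
It involves only $\varphi,I$ and the sites in $\La_{r_+}$. The Hamiltonian $(N+P)\circ\Phi=N_++P_+$ satisfies {\bf Hi--Hiv} at step $\nu+1$. Moreover $|\omega_+-\omega|_1\le C\mu$ and $|P_+|\le\frac12\mu_+\rho_+^2$.
\end{lem}

\begin{proof}
\textbf{Step 1. Removing resonances.}
Let $\La=\La_{r+3\ell}\setminus S$, $n=\#\La\le C(\ell L)^d$ and $A(\lambda)=H_\La+B(\lambda)$. Define $\cO_+$ as the set of $\lambda\in\cO$ such that
\[
|k\cdot\omega+E+E'|\ge\eta\qquad\text{for all }0<|k|\le L^2,\quad E,E'\in\{0\}\cup\pm\operatorname{spec}A(\lambda).
\]
For real $\lambda$, the ordered eigenvalues of $A(\lambda)$ are $\frac1{10}$-Lipschitz by {\bf Hii} and Weyl's inequality. Choose $j$ with $|k_j|=|k|$. Along a line in the direction $\lambda_j$, the values of each divisor at two points of $\cO$ differ by at least half their distance. Each condition therefore removes measure at most $C\eta$, and the total is at most $Cn^2L^{2b}\eta\le C/L$.

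Let $\cL_k(\lambda)$ denote the scalar $k\cdot\omega$, or any of the operators \eqref{Lop} with $\varpi=k\cdot\omega$. For $\lambda_0\in\cO_+$ we have $\|\cL_k(\lambda_0)^{-1}\|\le1/\eta$. By \eqref{sizes}, $16h_+\le h$ and $CL^2h_+\le\eta/2$. So {\bf Hii} and a Neumann series give
\begin{equation}\label{Linv}
\|\cL_k(\lambda)^{-1}\|\le2/\eta\qquad\text{for complex }|\lambda-\lambda_0|<4h_+,\quad0<|k|\le L^2 .
\end{equation}

\textbf{Step 2. The homological equation.}
Give $I$ weight two and $z,w$ weight one. Let $J=\sum_ke^{ik\cdot\varphi}J_k$ be the Taylor polynomial of $P$ of weight at most two, and let $R$ be its truncation to $|k|\le L^2$. Cauchy's estimates give $|J|\le3\mu\rho^2$ on $D(s,\rho)$. They also give
\begin{equation}\label{trunc}
|P-R|\le C\mu\rho^2\Bigl((\rho_+/\rho)^3+\sum_{|k|>L^2}e^{-|k|_1\sigma}\Bigr)\le C\mu^2\rho^2\quad\text{on }D(s-\sigma,2\rho_+).
\end{equation}

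Each $J_k$ consists of a constant, a linear form in $I$, and forms of degree $j=1,2$ in $(z,w)$. By {\bf Hiv}, the latter have coefficients $f\in\ell^2(\La^j)$ supported in $(\La_r\setminus S)^j$. They satisfy
\begin{equation}\label{coef}
\|f\|\le C\sqrt n\,\mu\rho^{2-j}e^{-|k|_1s},
\end{equation}
where $\sqrt n$ comes from passing from the operator norm to the Hilbert--Schmidt norm.

By gauge invariance, $J_0$ is a constant plus $\hat\omega\cdot I+w\cdot\hat Bz$, with $|\hat\omega|_1+\|\hat B\|\le C\mu$. Put $N_+=N+J_0$. On the $h/4$-neighborhood of $\cO$, the Lipschitz constants of $\hat\omega$ and $\hat B$ are at most $C\mu/h\le\mu^{1/2}$. This follows from Cauchy's estimate for points at distance at most $h/4$, and from the supremum bound otherwise. Hence {\bf Hi} and {\bf Hii} hold at the next step.

Let $N_\La=\omega\cdot I+w\cdot Az$. For a form with coefficient $f$ we have $\{e^{ik\cdot\varphi}f,N_\La\}=ie^{ik\cdot\varphi}\cL_kf$. Here $A$ acts on each index paired with $w$, and $-A^{\mathsf T}$ on each index paired with $z$. On constants and linear forms in $I$, the operator $\cL_k$ is $k\cdot\omega$. Define
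\[
F=-i\sum_{0<|k|\le L^2}e^{ik\cdot\varphi}\cL_k^{-1}J_k,\qquad\text{so that}\qquad\{N_\La,F\}=J_0-R .
\]
The function $F$ is admissible for $\lambda\in\cU_+$. By \eqref{Linv}, \eqref{coef} and \eqref{sizes},
\begin{equation}\label{F}
|F|\le C\sqrt n\,\eta^{-1}\sigma^{-b}\mu\rho^2\le\Theta\mu\rho^2\quad\text{on }D(s-\sigma,\rho).
\end{equation}

\textbf{Step 3. The boundary error.}
Let $\cE=\{N-N_\La,F\}$. Only the hopping terms across the outer boundary of $\La$ contribute. Thus $\cE$ involves only sites in $\La_{r_+}$, and it depends on $F$ only through the tensors $\Pi\cL_k^{-1}f$.

Fix $\lambda_0\in\cO_+$, and let $M$ be the right side of \eqref{coef}. On the polydisc $|\lambda-\lambda_0|<4h_+$, the function $\Pi\cL_k^{-1}f$ is holomorphic and bounded by $2M/\eta$. At real points of the polydisc, Lemma \ref{inv} bounds it by $CT^2\mu^4M\le\mu^3M$, where $T=16L/\eta$.

For $\lambda=\lambda'+i\lambda''$ with $|\lambda-\lambda_0|<h_+$, restrict this function to the points $\lambda'+\zeta\lambda''$ with $|\zeta|\le3$ and $\operatorname{Im}\zeta\ge0$. Seen from $\zeta=i$, the real diameter has harmonic measure $1-\frac4\pi\arctan\frac13>\frac12$. The two-constants theorem gives
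\[
\|\Pi\cL_k^{-1}f\|\le(2/\eta)^{1/2}\mu^{3/2}M\le\mu^{5/4}M\quad\text{on }\cU_+ .
\]
Summing over $k$, we conclude that
\begin{equation}\label{E}
|\cE|\le C\sqrt n\,\sigma^{-b}\mu^{9/4}\rho^2\le\mu^2\rho^2\quad\text{on }D(s-\sigma,\rho).
\end{equation}

\textbf{Step 4. The new perturbation.}
By \eqref{F} and Cauchy's estimate, $|X_F|_\rho\le\Theta^2\mu$ on $D(s-2\sigma,\rho/2)$. For $0\le t\le1$, the flow $\Phi^t$ of $F$ therefore maps $D(s-3\sigma,\rho/4)$ into that domain. Since $\Theta^2\mu\le\min\{\sigma,\mu^{2/3}\}$, it also maps $D(s_+,\rho_+)$ into $D(s-4\sigma,2\rho_+)$. One more Cauchy estimate gives \eqref{Phi} for $\Phi=\Phi^1$.

We have $\{N,F\}=J_0-R+\cE$. Taylor's formula yields $(N+P)\circ\Phi=N_++P_+$, with
\[
P_+=\cE+(P-R)\circ\Phi+\int_0^1\bigl\{R+(1-t)(J_0-R+\cE),F\bigr\}\circ\Phi^t\,dt .
\]
The first entry of the bracket is $O(\sigma^{-b}\mu\rho^2)$ on $D(s-\sigma,\rho)$. The bracket is then at most $\Theta^4\mu^2\rho^2$ on $D(s-2\sigma,\rho/2)$. Together with \eqref{trunc} and \eqref{E}, this gives
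\[
|P_+|\le C\mu^{2-\frac1{25}}\rho^2=C\mu^{\frac43-\frac1{25}}\rho_+^2\le\tfrac12\mu_+\rho_+^2 .
\]
Admissibility is preserved. Finally, $F$ and $\cE$ involve only sites in $\La_{r_+}$, which gives {\bf Hiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KAM}]
The set $\bigcap\cO_\nu$ omits measure at most $C\sum L_\nu^{-1}\le C/L_0$. The same bound holds in the variable $a$. Fix $\lambda$ in this set.

The frequencies $\omega_\nu$ converge to some $\omega$, with $|\omega-\omega_\nu|_1\le C\mu_\nu$. Since $|k\cdot\omega_\nu|\ge\eta_\nu\gg L_\nu^2\mu_\nu$ for $0<|k|\le L_\nu^2$, the components of $\omega$ are rationally independent.

Let $\Xi_\nu$ be $\Phi_0\circ\dots\circ\Phi_{\nu-1}$ followed by the map \eqref{coord}. We have $|\cdot|_{\rho_\nu}\le|\cdot|_{\rho_{\nu+1}}$. By \eqref{Phi}, the derivative $D\Xi_\nu$ is thus bounded from $|\cdot|_{\rho_\nu}$ to $\ell^2$ on $D(s_\nu,\rho_\nu)$, uniformly in $\nu$. Put $U_\nu(\varphi)=\Xi_\nu(\varphi,0,0,0)$. Then $U_\nu$ is supported in $\La_{r_\nu}$, and
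\begin{equation}\label{incr}
\|U_{\nu+1}-U_\nu\|\le C\Theta_\nu^2\mu_\nu\le\mu_\nu^{1/2}\qquad\text{for }|\operatorname{Im}\varphi|<\tfrac12 .
\end{equation}
So $U_\nu$ converges to an analytic map $U$, and (ii) of Definition \ref{def} holds for small $\mu_0$.

At $(\varphi,0,0,0)$ with $\varphi$ real, we have $X_{N_\nu}=(\omega_\nu,0,0,0)$ and $|X_{P_\nu}|_{\rho_\nu}\le C\mu_\nu$. Applying $D\Xi_\nu$ gives
\begin{equation}\label{approx}
\bigl\|i\omega_\nu\cdot\partial_\varphi U_\nu-HU_\nu-|U_\nu|^{2p}U_\nu\bigr\|\le C\mu_\nu .
\end{equation}
Integrate this along $\varphi+\omega_\nu t$ and pass to the limit at each site. This proves (i). The equation also shows that $U(\varphi)$ lies in the domain of $H$.

By \eqref{incr}, $\|\one_{\La_R^c}U\|\le2e^{-L_\nu/2}$ whenever $r_\nu\le R<r_{\nu+1}$. Slow transport gives $\log r_{\nu+1}=o(L_\nu)$, which proves (iii). If $\ell_m(L)=O(L^A)$, then $r_{\nu+1}=O(L_\nu^A)$ because $L_\nu$ grows geometrically. This gives the stated decay.

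For (iv), fix $\nu$. In the coordinates of step $\nu$, our solution is a real orbit of $N_\nu+P_\nu$ that stays in the closure of $D(s_\nu,2\rho_{\nu+1})$. The linearization of $X_{N_\nu}$ generates isometries of $|\cdot|_{\rho_\nu}$. Along the orbit, $\|DX_{P_\nu}\|_{\rho_\nu\to\rho_\nu}\le C\mu_\nu$. The change of coordinates has a bounded derivative with bounded inverse. Hence linearized solutions are $O(e^{C\mu_\nu|t|})$, and this holds for every $\nu$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmQP} and \ref{thmG}}
For the operator $H/\delta$, every $S$ is $(\sqrt{2d}\,|\varepsilon/\delta|,1)$-isolated with $O=1$, provided $|\delta|\ge|\varepsilon|$. Theorem \ref{thmG} therefore follows from Theorem \ref{KAM}, \eqref{scale} and Proposition \ref{examples}. Theorem \ref{thmQP}(1) follows in the same way from Propositions \ref{GtoT} and \ref{MaryT}, whose constants are uniform in $S$, $\theta$ and $|\varepsilon|\le\varepsilon_1$. The decay rates come from the bounds on $\ell_m$ stated after Proposition \ref{MaryT}.

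For Theorem \ref{thmQP}(2), fix $\varepsilon,\delta$ and normalize $\delta=1$. By \eqref{scale}, the transport hypotheses of Theorem \ref{KAM} hold uniformly in $S$. It remains to show that $S$ is $(C/W,C_1)$-isolated, with $C$ and $C_1$ independent of $W$.

If $|V_{x_j}|\ge W$, then $\theta+x_j\cdot\alpha$ lies within $C/W$ of $\Z$. Infinitely many sites have this property, because the orbit is dense. By \eqref{A}, $k\cdot\alpha\notin\Z$ for $k\ne0$. For large $W$, the sites $x_j$ are therefore at mutual distance greater than $4$, and $|V|\le C$ at their neighbors. Put
\[
v_j=e_{x_j}+\frac{\varepsilon}{V_{x_j}}\Delta e_{x_j},\qquad\text{so that}\qquad(H-V_{x_j})v_j=\frac{\varepsilon}{V_{x_j}}H\Delta e_{x_j}=O(1/W).
\]
Let $O$ rotate $e_{x_j}$ to $v_j/\|v_j\|$ in the plane of these two vectors, for each $j$. Let it be the identity on the orthogonal complement of these planes. On the $j$-th plane, $O-1$ has norm $O(1/|V_{x_j}|)$, while $H$ has norm at most $|V_{x_j}|+C$. Hence $\|O^{\mathsf T}HO-H\|\le C_1$, as required. \qed

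\subsection{Proof of Theorem \ref{thmAP}}
Normalize $\delta=1$. We run the iteration of Theorem \ref{thmQP}(2) starting with one site, and we add the $b$-th site at a step $\nu_b$ to be chosen.

When there are $b$ sites, let $\ell_\nu$ be the least integer for which \eqref{ST} holds at $4L_\nu$, with $m=2d+2b+2$, for \emph{all} sets of at most $b$ sites. This sequence is nondecreasing, also when $b$ increases. By Section \ref{s2}, $\ell_\nu\le\mu_\nu^{-1/(500d)}$ once $\nu$ is large in terms of $b$. So Lemma \ref{step} applies with $b$ sites, and constants $C_b$, at all steps $\nu\ge\nu_b$, provided $\nu_b$ is large enough.

At step $\nu=\nu_b$, choose $x_b$ at distance greater than $2r_\nu+10$ from the previous sites, with $|V_{x_b}|^{-1}\le\mu_\nu^2\rho_\nu^2$. No earlier transformation involves a site near $x_b$, so the Hamiltonian there is still the original one. Apply the rotation $O_b$ of the previous subsection at $x_b$. Then introduce $(\varphi_b,I_b)$ as in \eqref{coord}, with a new parameter $\lambda_b=a_b^{2p}$ and $a_b\in[2^{1-b},2^{2-b}]$. Replace $\cO_\nu$ by its product with the range of $\lambda_b$. For large $\nu_b$, the new coordinates are holomorphic on the required domain.

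The normal form gains the term $(V_{x_b}+\lambda_b)I_b$. The operator $B_\nu$ gains a block near $x_b$ that is independent of $\lambda$, has norm at most $C_1$, and is disjoint from its previous support. The perturbation gains terms bounded by
\[
C_b\bigl(\rho_\nu^4+|V_{x_b}|^{-1}\bigr)\le\tfrac12\mu_\nu\rho_\nu^2,
\]
where we used \eqref{sizes}. Lemma \ref{step} left exactly this margin. Thus {\bf Hi--Hiv} hold for the enlarged set $S$, and the iteration continues.

Give the space of all sequences $(\lambda_j)$ the product of the normalized Lebesgue measures. The steps with $b$ sites remove measure at most $C_b/L_{\nu_b}$, which is below $2^{-b-1}$ for large $\nu_b$. (For $b=1$ we take $\nu_1=0$ and $\mu_0$ small.) Some $\lambda$ therefore survives all steps; fix it.

Each step multiplies the bound on $D\Xi_\nu$ by at most $1+\mu_\nu^{1/2}$. Adding the $b$-th site increases it by at most $C2^{-b}+C_b\rho_{\nu_b}^2$. So this bound stays uniform. Each step changes $U_\nu$ by at most $\mu_\nu^{1/2}$, as in \eqref{incr}. Adding the $b$-th site changes it by $a_be^{-i\varphi_b}O_be_{x_b}$. Hence $U_\nu$ converges uniformly on $\T^\N$ to a continuous map $U$.

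Each frequency converges, and any finitely many of the limits are rationally independent, as before. Estimate \eqref{approx} holds with $C_b\mu_\nu$ on the right, and this tends to zero if the $\nu_b$ grow fast enough. So $U(\omega t)$ solves \eqref{NLS}.

Finally, $U_\nu$ vanishes at $x_b$ before step $\nu_b$, and later additions of sites do not touch $x_b$. Therefore
\[
|U(\varphi,x_b)-a_be^{-i\varphi_b}|\le Ca_b|V_{x_b}|^{-1}+2\mu_{\nu_b}^{1/2}\le a_b/2 .
\]
In particular, the time average of $u(t,x_b)e^{i\omega_bt}$ is nonzero for every $b$. The frequency module of $u$ has infinite rank, so $u$ is not quasi-periodic. \qed

\end{document}
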